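\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\1{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}

\title{Principal-agent problems with adverse selection:\\ The value of a menu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a principal loses by offering one contract instead of a menu, in the Brownian model with hidden effort and a hidden persistent type. Both parties are risk neutral and the horizon $T$ is large. For any finite number of types and any dimension of effort, the loss is at most $C\log T$. When the static screening problem is regular, we solve both problems to second order: the best menu earns $vT-h\log T+O(1)$ and the best single contract earns $vT-(h+m)\log T+o(\log T)$, with $v$, $h$ and $m$ given in terms of the static problem. For a continuum of types with linear-quadratic costs, the loss has an explicit finite limit when the prior is smooth and regular. Its worst case over all priors is $T^{1/3}$, up to a logarithmic factor.
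\end{abstract}

\section{Introduction}

In a continuous-time principal--agent problem, an agent steers the drift of an output process $X$ and is paid a function of its path. When the principal knows the agent's cost, the problem is well understood, thanks to Holmstr\"om and Milgrom \cite{HM} and to the reduction to stochastic control in \cite{San,CPT}. When the cost is private, the usual remedy is screening. The principal offers a menu of contracts, and the agent reveals his type by choosing from it \cite{Sung,CZ,CWY,HPZ}.

Alonso Alvarez, Ekren and Huang \cite{AEH} recently studied a principal who can offer only one contract, and who must therefore learn the type from the output. For two types, they reduce her problem to a state-constrained control problem for the two continuation utilities and her belief. In the risk-neutral case they characterize its value as a viscosity solution; see also \cite{BDE}. They prove that the single-contract value $V_c$ is at most the screening value $V_s$, and compare the two numerically. This leaves the economic question open. How large is $V_s-V_c$, what does it depend on, and what do good contracts look like?

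In static models with risk neutrality and additive noise, the gap is often zero. Melumad and Reichelstein \cite{MR} and Caillaud, Guesnerie and Rey \cite{CGR} give conditions under which one nonlinear contract replicates a menu such as that of Laffont and Tirole \cite{LT}; see \cite{GM} for a related result under limited liability. The replication relies on the agent acting once. A dynamic agent can watch the noise before deciding which part of the contract to aim for, and the principal has to pay for this option.

We compute its price in the risk-neutral model of \cite[Section 7]{AEH} without discounting, when the horizon $T$ is long or, equivalently, the noise is small. We allow any number of types and any dimension of effort, and we do not assume that the types are ordered. Let $v$ be the value of the static screening problem in which effort is observed.

Our first result, Theorem~\ref{thm:general}, needs no assumption on the solution of the static problem. For finitely many types, $V_s/T\to v$ and
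\[
0\le V_s(T)-V_c(T)\le C\log T .
\]
Thus the revelation principle almost survives when no report is allowed.

Our main result, Theorem~\ref{thm:main}, shows that the logarithm is the true order and identifies the constants. If the static problem is regular, then
\[
V_s(T)=vT-h\log T+O(1),\qquad V_c(T)=vT-(h+m)\log T+o(\log T).
\]
The constant $h$ is the price of hidden effort. It is a trace involving the Hessians of the virtual surpluses and the gradients of the binding incentive constraints. The constant $m$ is the price of having no menu. It is the value of a linear program of the kind that governs regret in bandit problems \cite{LR,GL}, in which information is paid for with information rents. In the dominated example of \cite{AEH}, with prior probability $p$ on the efficient type, we find $h=1-p/2$ and $m=p$. The proof constructs contracts that attain both expansions. They consist of a sequential test of length $O(\log T)$, followed by an output quota that is revised continuously.

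The answer changes with a continuum of types, which we treat for linear-quadratic costs. Let $r(\theta)$ be the slope of the static optimal allocation. For a smooth regular prior $F$, Theorem~\ref{thm:cont} gives
\[
\lim_{T\to\infty}\bigl(V_s(T)-V_c(T)\bigr)=\frac12\int_{\{r>1\}}(r-1-\log r)\,dF .
\]
Over all priors, Theorem~\ref{thm:worst} shows that the largest gap is $T^{1/3}$ up to a logarithmic factor. So a menu is worth a constant for smooth priors, a logarithm for finitely many types, and a power of $T$ in the worst case.

We do not use the Hamilton--Jacobi--Bellman equation. We take from \cite{AEH} the idea of following the continuation utilities of all types under one contract. We combine it with the multipliers of the static problem to write the principal's loss as the integral of a nonnegative flow. Lower bounds on the loss come from a change of measure, as in \cite{LR}, and from letting the multipliers fluctuate as martingales, in the spirit of \cite{MM}. Our test follows Chernoff \cite{Che}, and our quota rule resembles the re-solving policies of revenue management \cite{Jas}. That long records mitigate moral hazard goes back to Radner \cite{Rad}; rates for pure moral hazard with rich data are studied in \cite{FII}. To our knowledge, the order of $V_s-V_c$ was not known before, even for two types.

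\paragraph{Outline.}
Sections~\ref{s:setup} and~\ref{s:problem} describe the model. Section~\ref{s:reduction} introduces the set of attainable payoffs and proves the general logarithmic bound. Section~\ref{s:expansion} establishes the second-order expansions, and Section~\ref{s:continuum} treats a continuum of types. Section~\ref{s:structure} describes the contracts and computes examples. The longer proofs are in the Appendix.

\section{Probabilistic setup}\label{s:setup}

Fix $d\ge1$, a horizon $T\ge1$, and a compact convex set $A\subset\RR^d$ with nonempty interior. Let $X$ be the canonical process on $C([0,T];\RR^d)$, let $\bar P$ be the Wiener measure, and let $(\cF_t)$ be the augmented filtration. A \emph{control} is a progressively measurable process $\alpha$ with values in $A$. It defines the measure $P^\alpha$ with density $\exp(\int_0^T\alpha_t\cdot dX_t-\frac12\int_0^T|\alpha_t|^2dt)$, under which $B^\alpha=X-\int_0^\cdot\alpha_t\,dt$ is a Brownian motion. For fixed $T$, these densities are bounded in $L^2(\bar P)$.

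For a stopping time $\sigma\le T$, the relative entropy on $\cF_\sigma$ is
\begin{equation}\label{eq:ent}
\Ent_\sigma(P^\beta|P^\alpha)=\frac12\,\EE^\beta\int_0^\sigma|\beta_t-\alpha_t|^2dt .
\end{equation}
We omit the index when $\sigma=T$. We use Pinsker's inequality, and the \emph{entropy inequality} $\EE^\beta[\Xi]\le\Ent_\sigma(P^\beta|P^\alpha)+\log\EE^\alpha[e^\Xi]$ for $\cF_\sigma$-measurable $\Xi$.

The letter $C$ denotes positive constants that may change from line to line. Unless stated otherwise, these constants and those in $O(\cdot)$ depend neither on $T$ nor on the contract.

\section{The contracting problem}\label{s:problem}

\subsection{Agent's problem}

The agent has a type $i\in I=\{1,\dots,N\}$ with prior probability $p_i>0$. Type $i$ has running cost $c_i$ and reservation utility $R_iT$.

\begin{ass}\label{ass:cost}
Each $c_i$ is $C^3$ in a neighbourhood of $A$, with $\nabla^2c_i\ge\rho\,\mathrm{Id}$ on $A$ for some $\rho>0$. For $j\ne i$, the function $g_{ji}:=c_i-c_j$ is not constant on $A$.
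\end{ass}

This assumption is in force whenever the type set is finite. A \emph{contract} is a random variable $\xi\in L^2(\cF_T,\bar P)$. Type $i$ maximizes $\EE^\beta[\xi-\int_0^Tc_i(\beta_t)dt]$ over controls $\beta$. Define
\[
H^i(z):=\max_{a\in A}\{z\cdot a-c_i(a)\},\qquad D_i(a,z):=H^i(z)+c_i(a)-z\cdot a,
\]
and let $A^i(z)=\nabla H^i(z)$ be the maximizer. We have $A^i(\nabla c_i(b))=b$ for $b\in A$, and $z=\nabla c_i(A^i(z))$ whenever $A^i(z)$ is interior. The first-order condition at $b=A^i(z)$ gives
\begin{equation}\label{eq:D}
D_i(a,z)\ge D_i(a,\nabla c_i(b))\ge\tfrac\rho2|a-b|^2,\qquad a\in A .
\end{equation}

Since $H^i$ is Lipschitz, the BSDE
\[
Y^i_t=\xi+\int_t^TH^i(Z^i_s)\,ds-\int_t^TZ^i_s\cdot dX_s
\]
has a unique square-integrable solution under $\bar P$ \cite{EPQ}. For any control $\beta$,
\begin{equation}\label{eq:Y}
dY^i_t=\bigl(c_i(\beta_t)-D_i(\beta_t,Z^i_t)\bigr)dt+Z^i_t\cdot dB^\beta_t .
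\end{equation}
The stochastic integral is a $P^\beta$-martingale by the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities. Hence, as in \cite{CPT}, $Y^i_t$ is the continuation utility of type $i$, and $\alpha^i=A^i(Z^i)$ is his unique best response. Any other control $\beta$ loses $\EE^\beta\int_0^TD_i(\beta_t,Z^i_t)dt$. We write $P^i,\EE^i,B^i$ for the objects attached to $\alpha^i$, and $Y^i(\xi)=Y^i_0$. Comparing the problems of two types gives $|Y^j_t-Y^i_t|\le C(T-t)$, and \eqref{eq:Y} gives
\begin{equation}\label{eq:gap}
d(Y^j_t-Y^i_t)=-\bigl(g_{ji}(\alpha^i_t)+D_j(\alpha^i_t,Z^j_t)\bigr)dt+(Z^j_t-Z^i_t)\cdot dB^i_t .
\end{equation}

We also use the equation in the forward direction. For a control $q$, let
\[
\widehat Y^{k,q}_t:=\int_0^tc_k(q_s)\,ds+\int_0^t\nabla c_k(q_s)\cdot(dX_s-q_s\,ds).
\]
This is the continuation utility with sensitivity $Z^k=\nabla c_k(q)$, and for every control $\beta$,
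\begin{equation}\label{eq:fwd}
\EE^\beta\Bigl[\widehat Y^{k,q}_\sigma-\int_0^\sigma c_k(\beta_t)dt\Bigr]=-\EE^\beta\int_0^\sigma D_k(\beta_t,\nabla c_k(q_t))\,dt .
\end{equation}

\subsection{Principal's problems}

The principal receives $\pi\cdot X_T-\xi$, where $\pi\in\RR^d$. Let $S_i(a):=\pi\cdot a-c_i(a)$ be the surplus, and set
\[
W^i_t:=\EE^i\Bigl[\int_t^TS_i(\alpha^i_s)\,ds\,\Big|\,\cF_t\Bigr],\qquad W^i(\xi):=W^i_0 .
\]
Her expected profit from type $i$ is $W^i(\xi)-Y^i(\xi)$. The screening value is
\[
V_s(T):=\sup\Bigl\{\sum_ip_i\bigl(W^i(\xi_i)-Y^i(\xi_i)\bigr):\ Y^j(\xi_j)\ge Y^j(\xi_i)\vee R_jT\ \text{ for all }i,j\Bigr\}.
\]
The single-contract value $V_c(T)$ is the same supremum with $\xi_1=\dots=\xi_N$. These are the values $V_{p,s}$ and $V_{p,c}$ of \cite{AEH}.

The benchmark is the static problem with observed effort. It assigns to type $i$ a probability measure $\mu_i$ on $A$ and a utility $u_i$:
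\begin{equation}\label{eq:static}
v:=\max\Bigl\{\sum_ip_i\Bigl(\int S_i\,d\mu_i-u_i\Bigr):\ u_j-u_i\ge\int g_{ji}\,d\mu_i,\ \ u_i\ge R_i\Bigr\}.
\end{equation}
The maximum is attained by compactness. By Carath\'eodory's theorem, we may take each $\mu_i$ finitely supported.

\begin{remark}
By Brownian scaling, the problem with horizon $1$ and noise of variance $1/T$ has values $V_s(T)/T$ and $V_c(T)/T$. All our results can therefore be read as small-noise expansions.
\end{remark}

\section{Reduction to a convex set of payoffs}\label{s:reduction}

\subsection{Attainable payoffs}

The first lemma says that a nearly optimal control predicts the surplus, and that a constant action can be forced at a cost of order $\sqrt T$. Put $\Lambda:=1+\max_k\max_A|\nabla c_k|$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\EE^\beta[Y^i_\sigma-\int_0^\sigma c_i(\beta_t)dt]\ge Y^i_0-\eps$, then
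\[
\Bigl|W^i_0-\EE^\beta\Bigl[W^i_\sigma+\int_0^\sigma S_i(\beta_t)dt\Bigr]\Bigr|\le CT\sqrt\eps .
\]
\item For $a\in A$ and any horizon $T>0$, the contract $\zeta_a:=-\Lambda|X_T-aT|$ satisfies, for all $k$,
\[
-C\sqrt T\le Y^k(\zeta_a)+Tc_k(a)\le0,\qquad|W^k(\zeta_a)-TS_k(a)|\le C\sqrt T .
\]
\end{enumerate}
\end{lemma}

Let $\cK_T\subset\RR^N\times\RR^N$ be the closure of the set of vectors $(Y^k(\xi),W^k(\xi))_{k\in I}$, where $\xi$ ranges over all contracts. Its first projection corresponds to the credible set of \cite{CWY,AEH}. The set $\cK_T$ is invariant under adding a constant to all coordinates of $y$, and its points $(y,w)$ satisfy $|y_j-y_i|+|w_i|\le CT$. By approximation,
\begin{equation}\label{eq:Vc}
V_c(T)=\sup\Bigl\{\sum_ip_i(w_i-y_i):\ (y,w)\in\cK_T,\ y_i\ge R_iT\Bigr\}.
\end{equation}
Likewise, if points $(y^{(i)},w^{(i)})\in\cK_T$ satisfy $y^{(j)}_j\ge R_jT$ and the strict inequalities $y^{(j)}_j>y^{(i)}_j$ for $i\ne j$, then
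\begin{equation}\label{eq:Vs}
V_s(T)\ge\sum_ip_i\bigl(w^{(i)}_i-y^{(i)}_i\bigr).
\end{equation}

\begin{lemma}\label{lem:K}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The set $\cK_T$ is convex.
\item For every contract and $t<T$, we have $(Y_t,W_t)\in\cK_{T-t}$ a.s.
\item Let $\sigma<T$ be a stopping time with finitely many values. Let $(\widetilde Y,\widetilde W)$ be $\cF_\sigma$-measurable, square integrable, and a.s.\ in $\cK_{T-\sigma}$. Put
\[
y_k:=\sup_\beta\EE^\beta\Bigl[\widetilde Y^k-\int_0^\sigma c_k(\beta_t)dt\Bigr],
\]
and suppose that $\beta^k$ attains this supremum within $\eps$. Then there is $w$ such that $(y,w)\in\cK_T$ and
\[
\Bigl|w_k-\EE^{\beta^k}\Bigl[\widetilde W^k+\int_0^\sigma S_k(\beta^k_t)dt\Bigr]\Bigr|\le CT\sqrt\eps,\qquad k\in I .
\]
\end{enumerate}
\end{lemma}

Part (a) is the usual public randomization argument, with the lottery drawn from the output over a very short time. Part (c) lets us build contracts in two phases.

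\subsection{Comparison with screening contracts}

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:cost}, there is $C$ such that for all large $T$,
\[
vT-C\sqrt T\le V_s(T)\le vT,\qquad 0\le V_s(T)-V_c(T)\le C\log T .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: A menu with strict incentives.} If $A^i\equiv A^j$, then $H^i-H^j$ is constant, and so is $g_{ji}$ by convex duality. Hence there are slopes $z^1,\dots,z^n$ such that the vectors $(A^k(z^l))_{l\le n}$, $k\in I$, are pairwise distinct. Put $\bar H^k=\frac1n\sum_lH^k(z^l)$. Cut $[0,T]$ into $n$ equal blocks, with output increments $\Delta_lX$, and set
\[
\xi^*_i:=\sum_l\Bigl(z^l\cdot\Delta_lX-\bigl|\Delta_lX-A^i(z^l)T/n\bigr|\Bigr).
\]
Playing $A^i(z^l)$ on block $l$ shows that $Y^i(\xi_i^*)\ge T\bar H^i-C\sqrt T$. For $j\ne i$, Jensen's inequality gives
\[
Y^j(\xi^*_i)\le\frac Tn\sum_l\max_{a\in A}\bigl\{z^l\cdot a-c_j(a)-|a-A^i(z^l)|\bigr\}\le T(\bar H^j-2\delta)
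\]
for some $\delta>0$ independent of $T$. So $Y^j(\xi^*_j)\ge Y^j(\xi^*_i)+\delta T$ for large $T$.

\emph{Step 2: Repairing incentives.} Suppose that points $(y^{(i)},w^{(i)})\in\cK_T$ of size $O(T)$ satisfy $y^{(j)}_j\ge y^{(i)}_j-e$, where $0<e\le\delta T/2$. Mix the $i$-th point with the payoffs of $\xi^*_i$, giving the latter the weight $2e/(\delta T)$. By Lemma~\ref{lem:K}(a), the new points are in $\cK_T$. They satisfy the incentive constraints strictly, and each coordinate has moved by $O(e)$.

\emph{Step 3: The static bounds.} Given a feasible menu, let $u_i=Y^i(\xi_i)/T$, and let $\mu_i$ be the normalized occupation measure of $\alpha^i$ under $P^i$ for the contract $\xi_i$. By \eqref{eq:gap}, these are feasible in \eqref{eq:static}, so $V_s\le vT$.

Conversely, take a solution of \eqref{eq:static} and average the payoffs of $\zeta_a+T(u_i+c_i(a))$ over $\mu_i(da)$. By Lemma~\ref{lem:basic}(b), we get points of $\cK_T$ with
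\[
y^{(i)}_j=T\Bigl(u_i+\int g_{ji}\,d\mu_i\Bigr)+O(\sqrt T),\qquad w^{(i)}_i=T\int S_i\,d\mu_i+O(\sqrt T),
\]
where $g_{ii}=0$. Apply Step 2, add a constant $C\sqrt T$, and use \eqref{eq:Vs}.

\emph{Step 4: From a menu to one contract.} Let $(\xi_i)$ be a feasible menu. After lowering all payments by a constant, we may assume that some participation constraint binds. Then $|Y^k(\xi_i)|\le CT$ for all $i,k$. Let $t=C_1\log T$, with $C_1$ chosen below, and let $(y^{(i)},w^{(i)})=\EE^i[(Y_t,W_t)]$, computed for the contract $\xi_i$. By Lemma~\ref{lem:K}(a,b), this point is in $\cK_{T-t}$. By \eqref{eq:Y},
\[
y^{(i)}_j\le Y^j(\xi_i)+Ct,\qquad y^{(i)}_i=Y^i(\xi_i)+O(t),\qquad w^{(i)}_i=W^i(\xi_i)+O(t).
\]
After applying Step 2 at horizon $T-t$, we may assume that $y^{(j)}_j\ge y^{(i)}_j$ for all $i,j$ and that the last two estimates still hold.

Now cut $[0,t]$ into $n$ equal blocks, and let $\beta^k$ equal $A^k(z^l)$ on block $l$. Let $\iota$ be the index $k$ for which $(A^k(z^l)t/n)_l$ is nearest to $(\Delta_lX)_l$. For $C_1$ large, $P^{\beta^k}(\iota\ne k)\le T^{-3}$. Apply Lemma~\ref{lem:K}(c) with $\sigma=t$ and
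\[
\widetilde Y^k=y^{(\iota)}_k+\sum_lz^l\cdot\Delta_lX,\qquad\widetilde W=w^{(\iota)} .
\]
Since $y^{(\iota)}_k\le y^{(k)}_k$, we have $y_k\le y^{(k)}_k+t\bar H^k$, and $\beta^k$ attains this bound within $CT^{-2}$. We obtain $(y,w)\in\cK_T$ with $y_k=Y^k(\xi_k)+O(t)$ and $w_k=W^k(\xi_k)+O(t)$. Adding a constant $Ct$ restores participation, so \eqref{eq:Vc} gives $V_c\ge V_s-C\log T$. The inequality $V_c\le V_s$ holds by definition.
\end{proof}

\section{Second-order expansion of the principal's values}\label{s:expansion}

\subsection{The expansion}

We now assume that \eqref{eq:static} has a nondegenerate deterministic solution. Below, $\lambda_{ji}$ is the multiplier of the constraint that type $j$ should not imitate type $i$.

\begin{ass}[Regularity]\label{ass:reg}
There are pairwise distinct points $a_i$ in the interior of $A$, a vector $u\in\RR^N$, and numbers $\nu_i\ge0$ and $\lambda_{ji}\ge0$ with $\lambda_{ii}=0$, such that the following holds for each $i$, with $J_i:=\{j:\lambda_{ji}>0\}$.
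\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $j\ne i$, we have $u_j-u_i\ge g_{ji}(a_i)$, with equality if and only if $j\in J_i$. Moreover $u_i\ge R_i$, with equality if $\nu_i>0$, and
\[
p_i=\nu_i+\sum_k\lambda_{ik}-\sum_j\lambda_{ji}.
\]
\item The virtual surplus $\Psi_i:=p_iS_i-\sum_j\lambda_{ji}g_{ji}$ has its unique maximum over $A$ at $a_i$, and $Q_i:=-\nabla^2\Psi_i(a_i)$ is positive definite.
\item The matrix $G_i$ with columns $\nabla g_{ji}(a_i)$, $j\in J_i$, has full column rank.
\end{enumerate}
\end{ass}

These are the usual conditions of strict complementarity, second-order sufficiency and linear independence. They hold in the classical single-crossing model without bunching or exclusion (Example~\ref{ex:MR}), but they require no ordering of the types. By weak duality and (i)--(ii), $(\delta_{a_i},u_i)_i$ solves \eqref{eq:static}, and
\[
v=\sum_i\bigl(\Psi_i(a_i)-\nu_iR_i\bigr).
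\]

For $a\in A$ and $b\in A^{J_i}$, define
\[
\ell_i(a,b):=\Psi_i(a_i)-\Psi_i(a)+\sum_{j\in J_i}\lambda_{ji}D_j(a,\nabla c_j(b_j))\ \ge0 .
\]
The two constants are $h:=\sum_ih_i$ and $m:=\sum_im_i$, where
\begin{align}
h_i&:=\tfrac12\tr\bigl[(G_i^\top Q_i^{-1}G_i)^{-1}G_i^\top G_i\bigr],\label{eq:h}\\
m_i&:=\inf\Bigl\{\int\ell_i\,d\eta:\ \int\tfrac12|a-b_j|^2\,\eta(da,db)\ge1\ \text{ for all }j\in J_i\Bigr\}.\label{eq:m}
\end{align}
The infimum is over finite positive measures $\eta$ on $A\times A^{J_i}$. If $J_i$ is empty, $h_i=m_i=0$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:cost} and~\ref{ass:reg}, as $T\to\infty$,
\[
V_s(T)=vT-h\log T+O(1),\qquad V_c(T)=vT-(h+m)\log T+o(\log T).
\]
In particular, $(V_s(T)-V_c(T))/\log T\to m$.
\end{theorem}

\begin{remark}\label{rem:m}
By \eqref{eq:D}, $m\ge\rho\sum_{i,j}\lambda_{ji}$. So $m>0$ as soon as one incentive constraint binds. If $\nabla^2c_j=k_j\,\mathrm{Id}$ for all $j$, then $D_j(a,\nabla c_j(b))=\frac{k_j}2|a-b|^2$, and the choice $a=a_i$ shows that
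\[
m=\sum_{i,j}\lambda_{ji}k_j .
\]
If $d=1$ and $J_i$ is nonempty, then $h_i=Q_i/2$ and $m_i=\inf_{a\ne b}2\ell_i(a,b)/(a-b)^2$.
\end{remark}

\subsection{The loss and its lower bounds}

Define the affine function
\[
L^T_i(y,w):=T\Psi_i(a_i)-p_iw_i+\sum_{j\in J_i}\lambda_{ji}(y_j-y_i),
\]
and write $L_i(\xi)$ for its value at the payoffs of $\xi$. For any $N$ points $(y^{(i)},w^{(i)})$, the last equation in Assumption~\ref{ass:reg}(i) gives
\begin{multline}\label{eq:loss}
vT-\sum_ip_i\bigl(w^{(i)}_i-y^{(i)}_i\bigr)=\sum_iL^T_i(y^{(i)},w^{(i)})\\
+\sum_{i,j}\lambda_{ji}\bigl(y^{(j)}_j-y^{(i)}_j\bigr)+\sum_i\nu_i\bigl(y^{(i)}_i-R_iT\bigr).
\end{multline}
The last two sums are nonnegative for a feasible menu. By \eqref{eq:gap},
\begin{equation}\label{eq:flow}
L_i(\xi)=\EE^i\int_0^T\ell^i_t\,dt,\qquad
\ell^i_t:=\Psi_i(a_i)-\Psi_i(\alpha^i_t)+\sum_{j\in J_i}\lambda_{ji}D_j(\alpha^i_t,Z^j_t).
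\end{equation}
The flow $\ell^i$ is nonnegative. It charges for distorting the action of type $i$, and for letting a type $j\in J_i$ do better than by copying him. The two terms of order $\log T$ arise in different halves of the time interval, which is why they add up.

\begin{proposition}\label{prop:lower}
Let Assumption~\ref{ass:reg} hold, and let $i\in I$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every contract satisfies $\EE^i\int_{T/2}^T\ell^i_t\,dt\ge h_i\log T-C$.
\item If a contract satisfies $\sum_kL_k(\xi)\le(h+m)\log T$ and $T$ is large, then
\[
\EE^i\int_0^{T/2}\ell^i_t\,dt\ge m_i(\log T-\log\log T-C).
\]
\end{enumerate}
\end{proposition}

\subsection{Construction of contracts}

The next result delivers any promised utilities near $Tu$, at the smallest loss for one chosen type.

\begin{proposition}\label{prop:deliver}
Let Assumption~\ref{ass:reg} hold and let $T$ be large. For each $i\in I$ and each $\bar y\in\RR^N$ with $|\bar y-Tu|\le\sqrt T$, there is $(y,w)\in\cK_T$ such that
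\[
y_k=\bar y_k\ \text{ for }k\in J_i\cup\{i\},\qquad y_k\le\bar y_k\ \text{ for all }k,\qquad L^T_i(y,w)\le h_i\log T+C .
\]
\end{proposition}

Without a menu, the type must first be identified by a test. The constants in the next lemma may depend on $\eps$.

\begin{lemma}\label{lem:test}
Let Assumption~\ref{ass:reg} hold, let $\eps>0$, and let $T$ be large. There are controls $(\beta^k)_{k\in I}$, a stopping time $\sigma\le C\log T$ with finitely many values, and an $\cF_\sigma$-measurable index $\iota\in I$ such that, for all $i$,
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $P^{\beta^i}(\iota\ne i)\le C/T$;
\item $P^{\beta^k}(\iota=i)\le CT^{-3}$ for $k\notin J_i\cup\{i\}$;
\item $\EE^{\beta^i}\int_0^\sigma\ell_i\bigl(\beta^i_t,(\beta^j_t)_{j\in J_i}\bigr)dt\le(m_i+\eps)\log T$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Upper bounds on the values.} By \eqref{eq:loss}, \eqref{eq:flow} and Proposition~\ref{prop:lower}(a), $V_s\le vT-h\log T+C$. For a single contract, either $\sum_kL_k(\xi)>(h+m)\log T$, or both parts of Proposition~\ref{prop:lower} apply. In both cases the profit is at most $vT-(h+m)\log T+m\log\log T+C$.

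\emph{Step 2: Menus.} For each $i$, apply Proposition~\ref{prop:deliver} with $\bar y=Tu+e_i$, where $e_i$ is the $i$-th unit vector. The resulting points satisfy the conditions for \eqref{eq:Vs}, and the last two sums in \eqref{eq:loss} are bounded. Hence $V_s\ge vT-h\log T-C$.

\emph{Step 3: A single contract.} Take the test of Lemma~\ref{lem:test}, and set $\bar Y^k:=Tu_k+\widehat Y^{k,\beta^k}_\sigma$. By \eqref{eq:fwd}, the supremum of $\EE^\beta[\bar Y^k-\int_0^\sigma c_k(\beta_t)dt]$ equals $Tu_k$ and is attained at $\beta^k$. The vector $\bar Y-(T-\sigma)u$ is $O(\log T)$ in $L^p(P^\beta)$ for every finite $p$, uniformly in $\beta$. So the event $E:=\{|\bar Y-(T-\sigma)u|\le\sqrt{T-\sigma}\}$ satisfies
\begin{equation}\label{eq:bad}
\sup_\beta\EE^\beta\bigl[(T+|\bar Y|)\1_{E^c}\bigr]\le T^{-2}
\end{equation}
for large $T$.

On $E$, let $(\widetilde Y,\widetilde W)$ be a point given by Proposition~\ref{prop:deliver} for the horizon $T-\sigma$, the type $\iota$ and the target $\bar Y$. It can be chosen measurably, because for each of the finitely many values of $(\sigma,\iota)$ the admissible triples $(\bar y,y,w)$ form a compact set. Off $E$, take the payoffs of the zero contract. Then $|\widetilde Y|+|\widetilde W|\le CT$. On $E$, we have $\widetilde Y^k\le\bar Y^k$, with equality if $k\in J_\iota\cup\{\iota\}$. By \eqref{eq:bad} and Lemma~\ref{lem:test}(b),
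\[
\sup_\beta\EE^\beta\bigl[(\widetilde Y^k-\bar Y^k)^+\bigr]+\EE^{\beta^k}\bigl|\widetilde Y^k-\bar Y^k\bigr|\le CT^{-2}.
\]
Lemma~\ref{lem:K}(c) therefore yields $(y,w)\in\cK_T$ with
\[
y=Tu+O(T^{-2}),\qquad w_i=\EE^{\beta^i}\Bigl[\widetilde W^i+\int_0^\sigma S_i(\beta^i_t)dt\Bigr]+O(1).
\]

\emph{Step 4: Its loss.} By \eqref{eq:fwd},
\[
T(u_j-u_i)=\EE^{\beta^i}\Bigl[\bar Y^j-\bar Y^i+\int_0^\sigma\bigl(g_{ji}(\beta^i_t)+D_j(\beta^i_t,\nabla c_j(\beta^j_t))\bigr)dt\Bigr].
\]
It follows that
\[
L^T_i(y,w)=\EE^{\beta^i}\Bigl[\int_0^\sigma\ell_i\bigl(\beta^i_t,(\beta^j_t)_{j\in J_i}\bigr)dt+L^{T-\sigma}_i(\bar Y,\widetilde W)\Bigr]+O(1).
\]
On $E\cap\{\iota=i\}$, we have $L^{T-\sigma}_i(\bar Y,\widetilde W)=L^{T-\sigma}_i(\widetilde Y,\widetilde W)\le h_i\log T+C$. Elsewhere this term is at most $C(T+|\bar Y|)$, which contributes $O(1)$ by \eqref{eq:bad} and Lemma~\ref{lem:test}(a). So $L^T_i(y,w)\le(h_i+m_i+\eps)\log T+C$.

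Adding $1$ to every coordinate of $y$ ensures participation. By \eqref{eq:Vc} and \eqref{eq:loss}, $V_c\ge vT-(h+m+N\eps)\log T-C$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{A continuum of types}\label{s:continuum}

In this section $d=1$, the type $\theta\in[0,1]$ has law $F$, and reservation utilities are zero. We take
\[
c_\theta(a)=\tfrac12a^2-\theta a,\qquad\pi\ge1,\qquad A=[-\bar a,\bar a]\ \text{ with }\ \bar a\ge2\pi+3 .
\]
Up to a type-dependent constant, this is the cost of \cite{LT} with quadratic disutility of effort $a-\theta$. A menu is a family $(\xi_\theta)$ for which $\theta\mapsto W^\theta(\xi_\theta)$ is measurable. The values $V_s$ and $V_c$ are defined as before, with the constraints imposed for all types in $[0,1]$. Equations \eqref{eq:D}--\eqref{eq:gap} hold for every pair of types, with $\rho=1$.

\begin{ass}\label{ass:cont}
The law $F$ has a positive $C^1$ density $f$ on $[0,1]$. The static allocation
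\[
a(\theta):=\pi+\theta-\frac{1-F(\theta)}{f(\theta)}
\]
satisfies $a(0)>0$ and $r(\theta):=a'(\theta)>0$ on $[0,1]$.
\end{ass}

The static value is then $v=\frac12\int a^2\,dF$. Put $\cI(r):=\frac12(r-1-\log r)$.

\begin{theorem}\label{thm:cont}
Under Assumption~\ref{ass:cont},
\[
\lim_{T\to\infty}\bigl(vT-V_c(T)\bigr)=\int\cI(r)\,dF,\qquad
\lim_{T\to\infty}\bigl(vT-V_s(T)\bigr)=\int\cI(r\wedge1)\,dF .
\]
In particular, $V_s(T)-V_c(T)\to\int_{\{r>1\}}\cI(r)\,dF$.
\end{theorem}

The limiting gap is always positive, since $r(1)=2$. The set $\{r>1\}$ is where the hazard rate has positive derivative, or equivalently where the static tariff has positive curvature. On this set, a menu can offer the tangents of the tariff, whereas a single convex contract makes the agent amplify the noise. On $\{r<1\}$, a menu does not help.

The bound of Theorem~\ref{thm:general} is not uniform in the number of types. The next result gives the exponent of the best uniform bound.

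\begin{theorem}\label{thm:worst}
There is $C$ such that for all large $T$,
\[
C^{-1}T^{1/3}\le\sup_F\bigl(V_s(T)-V_c(T)\bigr)\le CT^{1/3}(\log T)^{2/3},
\]
where the supremum is over all probability measures on $[0,1]$.
\end{theorem}

We do not know the exact power of the logarithm.

\section{Structure of optimal contracts}\label{s:structure}

The contracts that attain the expansions of Theorem~\ref{thm:main} have the following form, apart from lotteries and from safeguards that are rarely triggered.

The item meant for type $i$ is a \emph{revised quota}. It prescribes an output rate $q_t$, starting near $a_i$, and pays the marginal cost $\nabla c_i(q_t)$ for output above that rate. The rate is updated by
\[
dq_t=-\frac{\Pi(q_t)}{T+1-t}\,(dX_t-q_t\,dt),
\]
where $\Pi$ is a projection determined by the binding constraints. If $d=1$ and $J_i$ is nonempty, then $\Pi=1$, so every shortfall is spread over the remaining time. A more efficient type who takes this item gains almost nothing by producing faster, because his later quota falls. The fluctuations of $q$ cost $h_i\log T$. By contrast, if some constraint binds, every menu of linear contracts loses a multiple of $T$. Indeed, $Z^j=Z^i$ for a linear contract, and \eqref{eq:Sigma} below then bounds $\ell^i$ away from zero.

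The single contract begins with a \emph{probation period} of length $O(\log T)$, during which the sensitivities $Z^k$ induce different types to act differently. It then switches to the quota of the type that was identified. The principal has to tell type $i$ from each $j\in J_i$ with error probability of order $1/T$. This requires $\log T$ units of relative entropy, and each unit raises the rent of type $j$. The cheapest way to collect them costs $m_i\log T$.

\begin{example}[Ordered types]\label{ex:MR}
As in \cite{MuR}, let $d=1$ and $c_i(a)=k_ia^2/2$ with $0<k_1<\dots<k_N$. Take $\pi=1$ and $R_i=0$. Put $F_i=p_1+\dots+p_i$ and $Q_i=F_ik_i-F_{i-1}k_{i-1}$, with $F_0k_0=0$. Suppose that the numbers $a_i=p_i/Q_i$ are strictly decreasing and interior. Then Assumption~\ref{ass:reg} holds with $\lambda_{i,i+1}=F_i$, $\nu_N=1$, and all other multipliers zero. We obtain
\[
v=\sum_i\frac{p_i^2}{2Q_i},\qquad h=\frac{k_N-p_1k_1}2,\qquad m=\sum_{i<N}F_ik_i .
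\]
The dominated example of \cite{AEH}, without discounting, has $(k_1,k_2)=(1,2)$, $p_1=p$ and $A=[0,\sqrt2]$. There,
\begin{align*}
V_s(T)&=\frac{T}{2(2-p)}-\Bigl(1-\frac p2\Bigr)\log T+O(1),\\
V_c(T)&=\frac{T}{2(2-p)}-\Bigl(1+\frac p2\Bigr)\log T+o(\log T).
\end{align*}
\end{example}

\begin{example}[Multidimensional types]
Let $c_i(a)=\frac12|a|^2-\theta_i\cdot a$ with $\theta_i\in\RR^d$, and let Assumption~\ref{ass:reg} hold. Then $Q_i=p_i\,\mathrm{Id}$, so $h=\frac12\sum_ip_i|J_i|$ and $m=\sum_{i,j}\lambda_{ji}$. Hidden effort is priced by the number of binding constraints, and the lack of a menu by the sum of their multipliers.
\end{example}

\begin{example}[Uniform prior]
In Section~\ref{s:continuum}, let $F$ be uniform and $\pi>1$. Then $r\equiv2$, and $V_s(T)-V_c(T)\to\frac12(1-\log2)$. If the agent had to fix a constant action at time $0$, a single quadratic contract would earn $vT$. The whole gap thus comes from his ability to react to the noise.
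\end{example}

\appendix
\section{Appendix}

\subsection{Proof of preliminary results}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) By \eqref{eq:D} and \eqref{eq:Y}, $\EE^\beta\int_0^\sigma|\beta_t-\alpha^i_t|^2dt\le2\eps/\rho$. So replacing $S_i(\beta_t)$ by $S_i(\alpha^i_t)$ changes the expectation by at most $C\sqrt{T\eps}$. The variable $W^i_\sigma+\int_0^\sigma S_i(\alpha^i_t)dt$ is $\cF_\sigma$-measurable and bounded by $CT$, and its $P^i$-expectation is $W^i_0$. By \eqref{eq:ent} and Pinsker's inequality, the total variation distance between $P^\beta$ and $P^i$ on $\cF_\sigma$ is at most $C\sqrt\eps$.

(b) For a control $\beta$, the point $\bar\beta=\EE^\beta[X_T]/T$ lies in $A$. By Jensen's inequality and the choice of $\Lambda$, type $k$ obtains at most
\[
-\Lambda\,\EE^\beta|X_T-aT|-Tc_k(\bar\beta)\le-Tc_k(a)-\EE^\beta|X_T-aT| .
\]
The constant control $a$ gives at least $-Tc_k(a)-\Lambda\sqrt{dT}$. This proves the bounds on $Y^k$, and shows that $\EE^k|X_T-aT|\le C\sqrt T$. Finally, $W^k(\zeta_a)=Y^k(\zeta_a)+\EE^k[\pi\cdot X_T-\zeta_a]$.
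\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
(a) Let $\xi,\xi'$ be contracts and $\kappa\in(0,1)$. For small $s$, choose $E_s\in\cF_s$ with $\bar P(E_s)=\kappa$, and consider the contract $\xi\1_{E_s}+\xi'\1_{E_s^c}$. From time $s$ on, its processes $(Y,Z,W)$ are those of $\xi$ on $E_s$ and those of $\xi'$ on $E_s^c$. Up to $O(s)$, its payoffs to type $k$ are the expectations of $(Y^k_s,W^k_s)$ under that type's best response.

Let $s\to0$. For $\xi$ and for $\xi'$, the vector $(Y_s,W_s)$ converges in $L^2(\bar P)$ to $(Y_0,W_0)$. The density of $P^\alpha$ on $\cF_s$ converges to $1$ in $L^2(\bar P)$, uniformly in $\alpha$. So the payoffs converge to the mixture of those of $\xi$ and $\xi'$ with weights $\kappa$ and $1-\kappa$.

(b) Fix the path up to time $t$. For almost every such path, $\xi$ is a square-integrable function of the later increments, hence a contract with horizon $T-t$. The shifted processes $(Y^k,Z^k)$ solve its BSDEs, so its payoffs are $(Y_t,W_t)$.

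(c) On each event $\{\sigma=t\}$, approximate $(\widetilde Y,\widetilde W)$ in $L^2(\bar P)$ by simple $\cF_\sigma$-measurable vectors whose values are payoffs of contracts with horizon $T-t$. Pay the corresponding contract as a function of the increments after $\sigma$. This defines contracts $\xi^n$ with $(Y_\sigma,W_\sigma)\to(\widetilde Y,\widetilde W)$ in $L^2(\bar P)$, hence in $L^1(P^\beta)$ uniformly in $\beta$. Thus $Y^k(\xi^n)\to y_k$, and $\beta^k$ satisfies the hypothesis of Lemma~\ref{lem:basic}(a) with $\eps+o(1)$. Let $w$ be a limit point of the bounded sequence $(W^k(\xi^n))_{k\in I}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

In this subsection and the next, we fix $i$ and drop it from the notation. Thus $a=a_i$, $\alpha=\alpha^i$, $\ell_t=\ell^i_t$, $g_j=g_{ji}$, and similarly for $J,\Psi,Q,G,P,\EE,B$. We set
\[
K:=(G^\top Q^{-1}G)^{-1},\qquad\tau_t:=T+1-t,
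\]
so that $\tr(KG^\top G)=2h_i$. There is nothing to prove here if $J$ is empty.

Let $g=(g_j)_{j\in J}$ and $D_t=(D_j(\alpha_t,Z^j_t))_{j\in J}$. By Assumption~\ref{ass:reg}(ii) and compactness, $|b-a|^2\le C(\Psi(a)-\Psi(b))$ on $A$. Together with \eqref{eq:D}, this gives
\begin{equation}\label{eq:coercive}
|\alpha_t-a|^2+\sum_{j\in J}|\alpha^j_t-\alpha_t|^2+|D_t|\le C\ell_t .
\end{equation}
Moreover, for all $x\in\RR^d$,
\begin{equation}\label{eq:conj}
\max_{b\in A}\bigl\{x\cdot(b-a)-\Psi(a)+\Psi(b)\bigr\}\le\tfrac12x^\top Q^{-1}x+C|x|^3 .
\end{equation}
This follows from Taylor's formula, since a maximizer satisfies $|b-a|\le C|x|$.

\begin{proof}[Proof of (a)]
\emph{Step 1: The gap process.} Let $\Delta_t:=(Y^j_t-Y^i_t-(T-t)g_j(a))_{j\in J}$, and let $\Sigma_t$ be the matrix with columns $Z^j_t-Z^i_t$. The process $\Delta$ is bounded, $\Delta_T=0$, and by \eqref{eq:gap},
\[
d\Delta_t=-\bigl(g(\alpha_t)-g(a)+D_t\bigr)dt+\Sigma_t^\top dB_t .
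\]
Let $\chi_t=1$ if $\alpha_t$ and all $\alpha^j_t$, $j\in J$, are interior, and $\chi_t=0$ otherwise. If $\chi_t=1$, the columns of $\Sigma_t$ are $\nabla c_j(\alpha^j_t)-\nabla c_i(\alpha_t)$. If $\chi_t=0$, then $\ell_t\ge1/C$ by \eqref{eq:coercive}. In both cases,
\begin{equation}\label{eq:Sigma}
|\chi_t\Sigma_t+G|\le C\sqrt{\ell_t}.
\end{equation}

\emph{Step 2: A martingale multiplier.} For $t\ge T/2$, define
\[
M_t:=\int_{T/2}^{t\wedge\sigma}\chi_s\,\tau_s^{-1}KG^\top dB_s,
\]
where $\sigma$ is the first time at which $|M|$ reaches a small constant $\delta$. Since $\int_0^t\tau_s^{-2}ds\le\tau_t^{-1}$, we have
\begin{equation}\label{eq:M}
\EE\bigl[M_t^\top K^{-1}M_t\bigr]\le2h_i\tau_t^{-1},\qquad\EE|M_t|^3\le C\tau_t^{-3/2},\qquad P(\sigma\le t)\le C\delta^{-2}\tau_t^{-1}.
\end{equation}
The product $M\cdot\Delta$ vanishes at times $T/2$ and $T$. Both factors are bounded, so It\^o's formula gives
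\[
0=\EE\int_{T/2}^T\Bigl(-M_t\cdot\bigl(g(\alpha_t)-g(a)+D_t\bigr)+\1_{\{t<\sigma\}}\tau_t^{-1}\tr(KG^\top\chi_t\Sigma_t)\Bigr)dt .
\]
By \eqref{eq:coercive} and \eqref{eq:Sigma}, there is $C_1$, independent of $\delta$, such that
\begin{multline}\label{eq:key}
2h_i\int_{T/2}^T\frac{P(t<\sigma)}{\tau_t}\,dt\\
\le\EE\int_{T/2}^T\Bigl(-GM_t\cdot(\alpha_t-a)+C_1|M_t|\ell_t+C_1\tau_t^{-1}\sqrt{\ell_t}\Bigr)dt .
\end{multline}

\emph{Step 3: Conclusion.} Choose $\delta=1/(4C_1)$, and put $\kappa_t:=C_1|M_t|+\frac14\tau_t^{-1/2}\le\frac12$. By Young's inequality, the integrand on the right of \eqref{eq:key} is at most
\[
\ell_t+\bigl(-GM_t\cdot(\alpha_t-a)-(1-\kappa_t)\ell_t\bigr)+C\tau_t^{-3/2}.
\]
Use $\ell_t\ge\Psi(a)-\Psi(\alpha_t)$ and apply \eqref{eq:conj} with $x=-GM_t/(1-\kappa_t)$. Since $\kappa_t|M_t|^2\le C(|M_t|^3+\tau_t^{-3/2})$, the integrand is at most
\[
\ell_t+\tfrac12M_t^\top K^{-1}M_t+C\bigl(|M_t|^3+\tau_t^{-3/2}\bigr).
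\]
With \eqref{eq:M}, we conclude that
\[
\EE\int_{T/2}^T\ell_t\,dt\ge\int_{T/2}^T\bigl(h_i\tau_t^{-1}-C\tau_t^{-3/2}\bigr)dt\ge h_i\log T-C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
For every type $k$, the hypothesis gives $\EE^k\int_0^T|\alpha^k_t-a_k|^2dt\le C\log T$. Hence $\EE^k|X_{T/2}-a_kT/2|^2\le CT\log T$. Let $E$ be the event that $2X_{T/2}/T$ is nearer to $a_i$ than to every other $a_k$. By Chebyshev's inequality, $P^i(E^c)$ and $P^j(E)$, $j\ne i$, are at most $C\log T/T$. Relative entropy decreases under restriction to the partition $\{E,E^c\}$, so
\[
\frac12\,\EE^i\int_0^{T/2}|\alpha^i_t-\alpha^j_t|^2dt\ge P^i(E)\log\frac1{P^j(E)}-\log2\ge\log T-\log\log T-C .
\]
Divide the occupation measure of $(\alpha^i,(\alpha^j)_{j\in J})$ on $[0,T/2]$ under $P^i$ by the right-hand side. The result is admissible in \eqref{eq:m}. By \eqref{eq:D}, $\ell_t\ge\ell_i(\alpha^i_t,(\alpha^j_t)_{j\in J})$, and the claim follows.
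\end{proof}

\subsection{Proof of Proposition~\ref{prop:deliver}}

\emph{Step 1: The quota contract.} Let $G(q)$ be the matrix with columns $\nabla g_j(q)$, $j\in J$. Choose a closed ball $\cO\subset A$ centred at $a$ on which $G(q)$ has full column rank, and set
\[
\Pi(q):=Q^{-1}G(q)\bigl(G(q)^\top Q^{-1}G(q)\bigr)^{-1}G(q)^\top,
\]
with $\Pi=0$ if $J$ is empty. This function is Lipschitz on $\cO$, and
\begin{equation}\label{eq:Pi}
G(q)^\top\Pi(q)=G(q)^\top,\qquad\tr\bigl(\Pi(a)^\top Q\,\Pi(a)\bigr)=2h_i .
\end{equation}
Fix a sign vector $s\in\{-1,1\}^J$ and put $q_0:=a+3T^{-1/2}G(G^\top G)^{-1}s$, or $q_0=a$ if $J$ is empty. Solve
\[
dq_t=-\tau_t^{-1}\Pi(q_t)(dX_t-q_t\,dt)
\]
until the time $\sigma$ at which $q$ hits $\partial\cO$ or $t=T$, and keep $q$ constant afterwards. Define
\[
\zeta:=-\Lambda\bigl|X_T-X_\sigma-(T-\sigma)q_\sigma\bigr|,\qquad\xi^\circ:=\widehat Y^{i,q}_\sigma+\zeta-Y^i_\sigma(\zeta).
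\]
By uniqueness for the BSDE, $Y^i(\xi^\circ)=0$ and $\alpha=q$ on $[0,\sigma]$. Below, $\alpha$, $P$ and $\EE$ always refer to $\xi^\circ$. Lemma~\ref{lem:basic}(b), applied conditionally on $\cF_\sigma$, gives
\begin{equation}\label{eq:exit}
Y^j_\sigma(\xi^\circ)=\widehat Y^{i,q}_\sigma+\tau_\sigma g_j(q_\sigma)+O(\sqrt{\tau_\sigma}),\qquad j\in J .
\end{equation}

Under $P$, the process $q$ is a martingale with $\tr\langle q\rangle_t\le C/\tau_t$, and $|q_0-a|\le C\tau_t^{-1/2}$. The exponential martingale inequality gives
\begin{equation}\label{eq:tails}
P\bigl(\sqrt{\tau_t}\,|q_t-a|\ge x\bigr)\le Ce^{-x^2/C},\qquad P(\tau_\sigma\ge x)\le Ce^{-x/C}.
\end{equation}
The second bound follows from the first at $t=T+1-x$, because $\tau_\sigma\ge x>1$ implies $q_t\in\partial\cO$. Define the $\cF_\sigma$-measurable variable
\[
\Xi:=\sqrt{\tau_\sigma}+\int_0^T\tau_t^{-1}|q_t-a|\,dt .
\]
By \eqref{eq:tails} and Jensen's inequality for the measure $\tau_t^{-3/2}dt$, each exponential moment of $\Xi$ under $P$ is bounded uniformly in $T$.

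\emph{Step 2: The cost of the distortion.} By \eqref{eq:Pi}, \eqref{eq:tails} and It\^o's formula,
\begin{align*}
\tfrac12\EE\bigl[(q_t-a)^\top Q(q_t-a)\bigr]&\le\frac CT+\int_0^t\tau_{t'}^{-2}\bigl(h_i+C\,\EE|q_{t'}-a|\bigr)dt'\\
&\le\frac CT+h_i\tau_t^{-1}+C\tau_t^{-3/2}.
\end{align*}
Also $\EE|q_t-a|^3\le C\tau_t^{-3/2}$ and $\EE[\tau_\sigma]\le C$. Taylor's formula then gives
\begin{equation}\label{eq:distort}
\EE\int_0^T\bigl(\Psi(a)-\Psi(\alpha_t)\bigr)dt\le h_i\log T+C .
\end{equation}

\emph{Step 3: The rents.} Let $j\in J$ and $\gamma_j:=\frac12\tr(\Pi^\top\nabla^2g_j\,\Pi)$, a Lipschitz function on $\cO$. By the first identity in \eqref{eq:Pi}, on $[0,\sigma]$,
\begin{align*}
d\bigl(\tau_tg_j(q_t)\bigr)&=-g_j(q_t)\,dt-\nabla g_j(q_t)\cdot(dX_t-q_t\,dt)+\tau_t^{-1}\gamma_j(q_t)\,dt\\
&=d\widehat Y^{j,q}_t-d\widehat Y^{i,q}_t+\tau_t^{-1}\gamma_j(q_t)\,dt .
\end{align*}
Put $y^*_j:=(T+1)g_j(q_0)+\gamma_j(a)\log(T+1)$. Combining the last display with \eqref{eq:exit}, we get
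\[
\bigl|Y^j_\sigma(\xi^\circ)-\widehat Y^{j,q}_\sigma-y^*_j\bigr|\le C\,\Xi .
\]
For any control $\beta$, use \eqref{eq:fwd}, \eqref{eq:D} and the entropy inequality to obtain
\begin{align*}
\EE^\beta\Bigl[Y^j_\sigma(\xi^\circ)-\int_0^\sigma c_j(\beta_t)dt\Bigr]&\le y^*_j+C\,\EE^\beta[\Xi]-\rho\Ent_\sigma(P^\beta|P)\\
&\le y^*_j+\rho\log\EE\bigl[e^{C\Xi/\rho}\bigr]\le y^*_j+C .
\end{align*}
For $\beta=\alpha$, the left-hand side is at least $y^*_j-C$. Hence $Y^j(\xi^\circ)=y^*_j+O(1)$, and $\EE\int_0^\sigma D_j(\alpha_t,Z^j_t)dt\le C$ by \eqref{eq:Y}. By \eqref{eq:gap}, $\EE\int_\sigma^TD_j(\alpha_t,Z^j_t)dt\le C\,\EE[\tau_\sigma]\le C$. So type $j$ loses at most $C$ by playing $\alpha$. With \eqref{eq:distort} and the choice of $q_0$,
\begin{equation}\label{eq:circ}
L_i(\xi^\circ)\le h_i\log T+C,\qquad Y^j(\xi^\circ)=T(u_j-u_i)+3s_j\sqrt T+O(\log T).
\end{equation}

\emph{Step 4: Deterring the other types.} Cap the payment by setting
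\[
\xi:=\min\bigl\{\xi^\circ,\ Tc_i(a)+T^{2/3}+\zeta_a\bigr\}.
\]
By \eqref{eq:tails}, the variables $X_T-aT$ and $\xi^\circ-Tc_i(a)$ are $O(\sqrt T)$ in $L^p(P)$ for every finite $p$. Hence $0\le\EE[\xi^\circ-\xi]\le T^{-2}$ for large $T$. Since $\xi\le\xi^\circ$, it follows that $-T^{-2}\le Y^i(\xi)\le0$ and that $\alpha$ is $T^{-2}$-optimal for type $i$ under $\xi$. By Lemma~\ref{lem:basic}(a) with $\sigma=T$, $|W^i(\xi)-W^i(\xi^\circ)|\le C$. For $j\in J$, playing $\alpha$ shows that $Y^j(\xi^\circ)-C\le Y^j(\xi)\le Y^j(\xi^\circ)$. Thus \eqref{eq:circ} also holds for $\xi$.

For $k\notin J\cup\{i\}$, Lemma~\ref{lem:basic}(b) and the strict inequality in Assumption~\ref{ass:reg}(i) give, for large $T$,
\[
Y^k(\xi)-Y^i(\xi)\le Tg_{ki}(a)+T^{2/3}+1\le T(u_k-u_i)-2\sqrt T\le\bar y_k-\bar y_i .
\]

\emph{Step 5: Exact delivery.} We have built a contract $\xi^s$ for each sign vector $s$. By \eqref{eq:circ}, for large $T$, the vector
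\[
\bigl(Y^j(\xi^s)-Y^i(\xi^s)-\bar y_j+\bar y_i\bigr)_{j\in J}
\]
has the sign pattern $s$. No hyperplane through the origin has all these vectors strictly on one side, so the origin lies in their convex hull. Take the corresponding convex combination of the payoffs, which is in $\cK_T$, and add a constant so that $y_i=\bar y_i$. The function $L^T_i$ is affine and is unchanged by this constant. The resulting point therefore has all the required properties.\qed

\subsection{Proof of Lemma~\ref{lem:test}}

In a \emph{plain stage} of length $t$, every type $k$ plays $a_k$. Its outcome is the index of the point $a_k$ nearest to the average output rate. Under each type, the outcome is wrong with probability at most $Ce^{-t/C}$. The test has three stages.

The first is a plain stage of length $\sqrt{\log T}$. Let $i$ be its outcome.

The second stage checks this guess. By Carath\'eodory's theorem and scaling, there is a finitely supported measure $\eta$ with $\int\ell_i\,d\eta<m_i+\eps/2$ and $\int\frac12|a-b_j|^2d\eta>1$ for all $j\in J_i$. For each atom $(a,b)$ in turn, let type $i$ play $a$ and each $j\in J_i$ play $b_j$, for a time $\eta(\{(a,b)\})\log T$. Then let all types in $J_i\cup\{i\}$ play $a_i$ for a time $C_1\log T$; here $\ell_i$ vanishes. Every other type $k$ plays $a_k$ throughout the stage.

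Put $n_k=1$ for $k\in J_i$ and $n_k=3$ for $k\notin J_i\cup\{i\}$. Let $\mathcal L_k$ be the log-likelihood ratio of type $i$ against type $k$ over this stage. Under type $i$, it is Gaussian with mean $\frac12\int|\beta^i_t-\beta^k_t|^2dt$ and variance twice its mean. For $C_1$ large, the mean is a multiple of $\log T$ with coefficient strictly larger than $n_k$. If $\mathcal L_k\ge n_k\log T$ for all $k\ne i$, stop and set $\iota=i$. Under type $k\ne i$, this has conditional probability at most $T^{-n_k}$, by Markov's inequality for the likelihood ratio. Under type $i$, its conditional probability tends to $1$, by Chebyshev's inequality.

If the test has not stopped, run a plain stage of length $C\log T$ with error probability at most $T^{-3}$, and let $\iota$ be its outcome.

Properties (a) and (b) follow. For (c), recall that $\ell_i$ is bounded. Under type $i$, the first stage costs $O(\sqrt{\log T})$. With probability $1-o(1)$, the guess is correct and is accepted, at a further cost of at most $(m_i+\eps/2)\log T$. Otherwise the cost is $O(\log T)$.\qed

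\subsection{Proof of Theorem~\ref{thm:cont}}

We use the following exponential formula, known from \cite{CWZ}. Suppose that $\xi=\varphi(X_T)$, where $\varphi$ is Lipschitz and $\theta+\varphi'\in A$ almost everywhere. Then
\begin{equation}\label{eq:CH}
Y^\theta(\xi)=\log\EE^{\bar P}\bigl[e^{\xi+\theta X_T}\bigr],\qquad\frac{dP^\theta}{d\bar P}=e^{\xi+\theta X_T-Y^\theta(\xi)} .
\end{equation}
Indeed, a control $\beta$ yields $\EE^\beta[\xi+\theta X_T]-\Ent(P^\beta|\bar P)$. Over all measures, this is maximized by the one in \eqref{eq:CH}. Its drift at time $t$ is the conditional expectation of $\theta+\varphi'(X_T)$ under that measure, and so lies in $A$.

\medskip\noindent\emph{Step 1: The loss.} For a feasible menu, put $y(\theta)=Y^\theta(\xi_\theta)$ and $x(\theta)=\EE^\theta[X_T]$, the latter computed for $\xi_\theta$. Since any type can copy type $\theta$,
\begin{equation}\label{eq:convex}
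y(\theta')\ge y(\theta)+(\theta'-\theta)x(\theta).
\end{equation}
So $y$ is convex, $x$ is nondecreasing, and $y'=x$ almost everywhere. Integrating $\int y\,dF$ by parts shows that the profit equals
\begin{equation}\label{eq:closs}
vT-y(0)-\int L\,dF,\qquad L(\theta):=\frac12\,\EE^\theta\int_0^T\bigl(\alpha^\theta_t-a(\theta)\bigr)^2dt .
\end{equation}
Note that $L(\theta)=\Ent(P^\theta|P^{a(\theta)})$, where $P^{a(\theta)}$ is the law under the constant control $a(\theta)$.

\medskip\noindent\emph{Step 2: Construction.} Let $\hat r=r$ for the single contract, and $\hat r=r\wedge1$ for the menu. Let $\Phi$ be a $C^1$ convex function with $\Phi'(a(0))=0$, with $\Phi''(a(\theta))=1/\hat r(\theta)$ for $\theta\in(0,1)$, and with $\Phi''=1$ outside $[a(0),a(1)]$. Put
\[
k(\theta):=\Phi'(a(\theta))-\theta=\int_0^\theta\Bigl(\frac r{\hat r}-1\Bigr).
\]
This function is nondecreasing, with $0\le k\le a(1)=\pi+1$, and it vanishes when $\hat r=r$. Define
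\[
\xi^\circ:=\frac{X_T^2}{2T}-T\Phi\Bigl(\frac{X_T}T\Bigr),\qquad\Gamma(z):=\log\EE^{\bar P}\bigl[e^{\xi^\circ+zX_T}\bigr],
\]
\[
\xi_\theta:=\xi^\circ+k(\theta)X_T-\Gamma(\theta+k(\theta))+\int_0^\theta\Gamma'(s+k(s))\,ds .
\]
When $\hat r=r$, this contract does not depend on $\theta$. The slope of $\xi^\circ$ lies in $[-\pi-2,\pi+1]$, so \eqref{eq:CH} applies to every type and every item. Hence $y(\theta)=\int_0^\theta\Gamma'(s+k(s))ds$. Since $\Gamma'$ and $k$ are nondecreasing,
\[
Y^{\theta'}(\xi_\theta)=y(\theta)+\int_\theta^{\theta'}\Gamma'(s+k(\theta))\,ds\le y(\theta').
\]

Write $a=a(\theta)$. Under $P^\theta$, the density of $(X_T-aT)/\sqrt T$ is proportional to
\[
\exp\Bigl(-T\bigl[\Phi(a+z/\sqrt T)-\Phi(a)-\Phi'(a)z/\sqrt T\bigr]\Bigr).
\]
This function lies between $e^{-Cz^2}$ and $e^{-z^2/C}$. For $\theta\in(0,1)$, it converges to $e^{-z^2/(2\hat r(\theta))}$. In particular, $x(\theta)=a(\theta)T+O(\sqrt T)>0$ for large $T$, so $y\ge y(0)=0$ and the menu is feasible. The density $dP^\theta/dP^{a}$ is a function of $X_T$. So $L(\theta)$ is the relative entropy of the above law with respect to $\mathcal N(0,1)$. It is bounded and converges to $\cI(\hat r(\theta))$. By \eqref{eq:closs}, the loss converges to $\int\cI(\hat r)\,dF$.

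\medskip
For the converse, take feasible menus along a sequence $T\to\infty$, with $\int L\,dF$ bounded. Since $|x/T-a|^2\le2L/T$, the monotone functions $x/T$ converge to $a$ in $L^2$. Hence
\begin{equation}\label{eq:vague}
dx/T\longrightarrow r\,d\theta\quad\text{vaguely on }(0,1).
\end{equation}
As $L\ge0$ and $y(0)\ge0$, it suffices to prove that
\begin{equation}\label{eq:goal}
\liminf_{T\to\infty}\int\omega L\,dF\ge\int\omega\,\cI(r)\,dF
\end{equation}
for every continuous $\omega:[0,1]\to[0,1]$ with compact support in $(0,1)\cap\{r<1\}$. For single contracts, we must also prove it when the support is in $(0,1)\cap\{r>1\}$.

\medskip\noindent\emph{Step 3: The set $\{r<1\}$.} Fix $\eps\in(0,1)$ and put $\delta=\eps/\sqrt T$. For $\theta$ in the support of $\omega$, let
\[
\mu:=\frac1{r(\theta)}-1>0,\qquad s_T(\theta):=\frac2{\eps^2}\bigl(y(\theta+\delta)-y(\theta)-\delta x(\theta)\bigr).
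\]
Consider the contract $\xi_\theta$. Let $\alpha$ and $\alpha'$ be the responses of types $\theta$ and $\theta+\delta$, and let $Z$ and $Z'$ be their sensitivities. Write $a=a(\theta)$ and $D_t=D_{\theta+\delta}(\alpha_t,Z'_t)\ge\frac12(\alpha'_t-\alpha_t)^2$. We work under $P^\theta$. By \eqref{eq:gap} and incentive compatibility, $\EE\int_0^TD_t\,dt\le\eps^2s_T/2$.

Let $\phi_t:=(T-t+T/\mu)^{-1}$, so that $\phi\le\mu/T$ and $\int_0^T\phi_t\,dt=\log(1+\mu)$. Let $M=\int_0^\cdot\phi_t\chi_t\,dB_t$. Here $\chi_t=1$ if $\alpha_t$ and $\alpha'_t$ are interior and $|M|$ has not yet reached $(\eps T)^{-1/2}$, and $\chi_t=0$ otherwise. When $\chi_t=1$, we have $Z'_t-Z_t=\alpha'_t-\alpha_t-\delta$. Apply It\^o's formula to $M_t\,(Y^{\theta+\delta}_t-Y^\theta_t-\delta a(T-t))$, which vanishes at times $0$ and $T$. After division by $\delta$,
\[
\EE\int_0^T\phi_t\chi_t\,dt=\EE\int_0^T\Bigl(-M_t(\alpha_t-a)+\frac{\phi_t\chi_t(\alpha'_t-\alpha_t)}\delta-\frac{M_tD_t}\delta\Bigr)dt .
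\]
The three terms of the integrand are bounded above, respectively, by
\[
\tfrac12(\alpha_t-a)^2+\tfrac12M_t^2,\qquad\frac\mu{\eps^2}D_t+\frac T{2\mu}\phi_t^2,\qquad\eps^{-3/2}D_t .
\]
Also $\int_0^T\EE[M_t^2]dt\le\int_0^T(T-t)\phi_t^2\,dt$, and $(T-t+T/\mu)\phi_t^2=\phi_t$. So the right-hand side is at most
\[
L+\tfrac12\log(1+\mu)+\tfrac12(\mu+\sqrt\eps)s_T .
\]

For the left-hand side, $|M|$ reaches its threshold with probability at most $\eps\mu^2$. The expected time during which $\alpha$ or $\alpha'$ is on $\partial A$ is at most $C(L+\eps^2s_T)$. So the left-hand side is at least $\log(1+\mu)-C\eps-C(L+\eps^2s_T)/T$. Altogether,
\begin{equation}\label{eq:tangent}
(1+C/T)L(\theta)\ge\tfrac12\log(1+\mu)-\tfrac12(\mu+C\sqrt\eps)s_T(\theta)-C\eps .
\end{equation}

For almost every $\theta$,
\[
s_T(\theta)=\frac2{\delta^2}\int_{(\theta,\theta+\delta)}(\theta+\delta-\theta')\,\frac{dx(\theta')}T .
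\]
This is the convolution of $dx/T$ with a probability kernel of width $\delta$. By \eqref{eq:vague}, $s_T\,d\theta\to r\,d\theta$ vaguely. Integrate \eqref{eq:tangent} against $\omega\,dF$, and let $T\to\infty$ and then $\eps\to0$. Since $\frac12\log(1+\mu)-\frac12\mu r=\cI(r)$, we obtain \eqref{eq:goal}.

\medskip\noindent\emph{Step 4: The set $\{r>1\}$, for a single contract.} By \eqref{eq:D} and \eqref{eq:Y}, a control $\beta$ gives type $\theta+\delta$ at most $y(\theta)-\Ent(P^\beta|P^\theta)+\delta\,\EE^\beta[X_T]$. By the entropy inequality,
\[
y(\theta+\delta)-y(\theta)-\delta x(\theta)\le\log\EE^\theta\bigl[e^{\delta(X_T-x(\theta))}\bigr]
\]
whenever $\theta$ and $\theta+\delta$ are in $[0,1]$. For fixed $T$, the right-hand side is $O(\delta^2)$ uniformly in $\theta$. Adding the inequality with the two types exchanged shows that $x$ is Lipschitz. Letting $\delta\to0$ then gives $x'(\theta)\le\Var^\theta(X_T)$ almost everywhere.

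Among laws with a given variance, the relative entropy with respect to $\mathcal N(a(\theta)T,T)$ is minimized by the Gaussian with the same mean. So $L(\theta)\ge\cI(\Var^\theta(X_T)/T)$. The function $\cI$ is convex, and $\cI'(r)>0$ for $r>1$. Hence, almost everywhere on $\{r>1\}$,
\[
L\ge\cI(r)+\cI'(r)\bigl(x'/T-r\bigr).
\]
Integrating against $\omega\,dF$ and using \eqref{eq:vague} gives \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:worst}}

For $b\in\RR$, let $\psi_b:=b(X_T-bT)-2|X_T-bT|$. Let $\Upsilon\sim\mathcal N(0,T)$. By the Cameron--Martin formula, for bounded measurable $\varphi$,
\begin{equation}\label{eq:peak}
\EE^{\bar P}\bigl[e^{\psi_b+\theta X_T}\varphi(X_T-bT)\bigr]=e^{-Tc_\theta(b)}\,\EE\bigl[e^{\theta\Upsilon-2|\Upsilon|}\varphi(\Upsilon)\bigr].
\end{equation}
Put $\kappa(\theta):=\log\EE[e^{\theta\Upsilon-2|\Upsilon|}]$. For $|\theta|\le1$, we have $\kappa(\theta)=O(\log T)$, and the law of $\Upsilon$ tilted by $e^{\theta\Upsilon-2|\Upsilon|}$ has a bounded second moment. Since $\kappa$ is even and convex, $0\le\kappa(\theta)-\kappa(0)\le C_1\theta^2$ for some constant $C_1$. No constant below depends on $F$.

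\medskip\noindent\emph{Step 1: Rounding the allocation.} Take a feasible menu, and put $u=y/T\ge0$ and $b=x/T$, in the notation of \eqref{eq:convex}. By Jensen's inequality, the profit is at most
\begin{equation}\label{eq:st}
T\int\bigl(S_\theta(b(\theta))-u(\theta)\bigr)\,dF .
\end{equation}
Project $b$ onto $[0,\pi+1]$, and replace $u$ by the integral of the new $b$ from $0$. This does not lower $S_\theta(b(\theta))$ and does not raise $u$.

Next let $\delta=(\pi+1)/n$, and replace $b$ by $\delta\lfloor b/\delta+U\rfloor$, with $U$ uniform on $[0,1)$, redefining $u$ accordingly. The rounding preserves monotonicity, is unbiased, and has variance at most $\delta^2/4$. So for some value of $U$, it lowers \eqref{eq:st} by at most $T\delta^2/8$. This is the familiar quadratic loss from using finitely many classes \cite{Wil}.

Now $b$ takes at most $n+1$ values. To each value $b$ attach the transfer $t_b=u(\theta)+c_\theta(b)$, which is the same for all $\theta$ with $b(\theta)=b$. Then $u(\theta)=\max_b(t_b-c_\theta(b))$. With $\varpi_b:=\pi b-t_b$, which is bounded, the profit of the menu is at most $T\int\varpi_{b(\theta)}\,dF+CT/n^2$.

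\medskip\noindent\emph{Step 2: The upper bound.} Order the values $b$ by increasing $\varpi_b$, with distinct ranks $\rk(b)\in\{0,\dots,n\}$. As in \cite{MP}, we reward the more profitable items. Set
\[
\xi_b:=\psi_b+Tt_b+(2\rk(b)+C_2)\log T,\qquad\xi:=\log\sum_be^{\xi_b}.
\]
The slope of $\xi$ is in $[-2,\pi+3]$, so \eqref{eq:CH} applies. By \eqref{eq:peak}, $Y^\theta(\xi)\ge Tu(\theta)+\kappa(\theta)+C_2\log T\ge0$ for a suitable $C_2$. Moreover, the law of $X_T$ under $P^\theta$ is a mixture over $b$, with weights $w_b$ proportional to
\[
\exp\bigl(T(t_b-c_\theta(b))+2\rk(b)\log T\bigr).
\]
In component $b$, the variable $X_T-bT$ has a bounded second moment. The items of lower rank than $b(\theta)$ have total weight at most $nT^{-2}$.

Given $X_T$, component $b$ has conditional probability $e^{\xi_b-\xi}$. So the expectation of $\xi-\xi_b$ is a conditional entropy, which is at most $\log(n+1)$. Therefore
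\[
\EE^\theta[\pi X_T-\xi]\ge T\sum_bw_b\varpi_b-Cn\log T\ge T\varpi_{b(\theta)}-Cn\log T .
\]
Thus $V_s-V_c\le C(T/n^2+n\log T)$. Take $n=\lceil(T/\log T)^{1/3}\rceil$.

\medskip\noindent\emph{Step 3: A hard prior.} Let $n=\lceil T^{1/3}\rceil$, and let $F$ be uniform on the points $\theta_i=i/n$, $0\le i\le n$. Assumption~\ref{ass:reg} holds for these types, with
\[
a_i=\pi-1+2\theta_i,\qquad u_i=\frac1n\sum_{l<i}a_l,\qquad\lambda_{i+1,i}=\frac{n-i}{n+1},\qquad\nu_0=1,
\]
and all other multipliers zero. Put $e_i=\frac12\EE^i\int_0^T(\alpha^i_t-a_i)^2dt$. By \eqref{eq:loss}, \eqref{eq:flow} and \eqref{eq:D}, a feasible single contract falls short of $vT$ by at least
\[
\frac1{n+1}\sum_ie_i+\sum_{i<n}\frac{n-i}{n+1}\Ent(P^i|P^{i+1}).
\]
Suppose that $e_i$ and $e_{i+1}$ are both at most $T/(100n^2)$. We have $\EE^k[(X_T-a_kT)^2]\le4Te_k+2T$ and $a_{i+1}-a_i=2/n$. So, for large $T$, comparing $X_T$ with $(a_i+a_{i+1})T/2$ distinguishes $P^i$ from $P^{i+1}$ with errors at most $1/10$. By Pinsker's inequality, $\Ent(P^i|P^{i+1})\ge1$.

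Either this case occurs for at least half of the indices $i\le n/2$, or at least $n/8$ types have $e_i>T/(100n^2)$. Hence
\[
V_c\le vT-C^{-1}\min\{n,T/n^2\}\le vT-C^{-1}T^{1/3}.
\]

\medskip\noindent\emph{Step 4: A good menu for this prior.} Put $y_i=Tu_i+C_1\theta_i$ and
\[
\xi_i:=\psi_{a_i}-\theta_i(X_T-a_iT)+Tc_{\theta_i}(a_i)+y_i-\kappa(0).
\]
By \eqref{eq:CH} and \eqref{eq:peak}, for all $\theta\in[0,1]$,
\[
Y^\theta(\xi_i)=y_i+(\theta-\theta_i)a_iT+\kappa(\theta-\theta_i)-\kappa(0).
\]
For $j>i$, we have $u_j-u_i\ge(\theta_j-\theta_i)a_i$. For $j<i$, we have $u_j-u_i\ge(\theta_j-\theta_i)a_i+2(\theta_i-\theta_j)/n$. Since $\kappa(\theta)-\kappa(0)\le C_1|\theta|$, both cases give $Y^{\theta_j}(\xi_i)\le y_j$ as soon as $T/n\ge C_1$. Let every other type take his preferred item. All types participate, because $Y^\theta(\xi_0)\ge0$. The profit from type $\theta_i$ is $T(S_{\theta_i}(a_i)-u_i)+O(\log T)$. So $V_s\ge vT-C\log T$, and with Step 3 this proves the lower bound.\qed

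\end{document}
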